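\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\NonAlon}{NonAlon}
\newcommand{\EE}{\mathbb E}
\newcommand{\reals}{\mathbb R}
\newcommand{\complex}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Edir}{E^{\rm dir}}
\newcommand{\Eor}{E^{\rm or}}

\begin{document}

\title[Sharp Probabilities in the Relativized Alon Conjecture]
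{Sharp Probabilities in the Relativized Alon Conjecture for Arbitrary
Base Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines the asymptotic probability that a random cover
of large degree, $n$, of a fixed graph has a new eigenvalue away from
the spectrum of the universal cover. The base graph is arbitrary, and
the cover may be drawn from any of the basic models of Friedman and
Kohler.

Our first main theorem is that, outside an event whose probability is
at most any prescribed power of $1/n$, every such eigenvalue is
accounted for by a subgraph of bounded size, called a {\em tangle}.
Our second main theorem is that a closed interval disjoint from the
limiting spectrum contains a new eigenvalue with probability
$c\,n^{-\tau}+O(n^{-\tau-1})$, provided that its endpoints avoid a
countable set. Here $\tau$ is the least order of a tangle that produces
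an eigenvalue in the interval, and $c$ is a weighted count of the
tangles of this order that do so. If there is no such tangle, the
probability decays faster than every power of $n$. Both theorems apply
inside spectral gaps, and to every self-adjoint polynomial, with matrix
coefficients, in the underlying permutations.

As a consequence we prove the conjecture of Friedman and Kohler that
the {\em tangle power} is the correct exponent, and the {\em algebraic
power} is infinite, for every regular base graph. This was known for
Ramanujan base graphs.

The proof combines the theorem of Bordenave and Collins with
Talagrand's inequality to show that an outlying eigenvector is very
unlikely to be spread out. It requires no further trace estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The goal of this article is to find the probability with which the
relativized Alon bound fails. Let $B$ be a fixed finite graph, and let
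$G$ be a random cover of $B$ of degree $n$. Friedman and Kohler
\cite{FK1,FK5,FK6} proved that if $B$ is $d$-regular, then $G$ has a new
eigenvalue of absolute value greater than $2\sqrt{d-1}+\epsilon$ with
probability $O(1/n)$. If $B$ is also Ramanujan, they proved that for
small $\epsilon$ this probability is of order exactly
$n^{-\tau_{\rm tang}}$, where $\tau_{\rm tang}$ is a combinatorial
invariant of the model. They conjectured that the Ramanujan hypothesis
is unnecessary (\cite{FK1}, Sections~3 and~14).

We prove this conjecture, and go beyond it in four ways:
(1) $B$ need not be regular;
(2) we find the leading constant as well as the exponent;
(3) we treat eigenvalues anywhere off the spectrum of the universal
cover, including its gaps; and
(4) the adjacency matrix can be replaced by any self-adjoint polynomial
in the permutations that define $G$.

\subsection{Historical Context}

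Alon's conjecture \cite{Alo} on the second eigenvalue of a random
regular graph was proved by Friedman \cite{Fri08}, by a refinement of
the trace method of Broder and Shamir \cite{BS}. That work identified
tangles, small subgraphs with many cycles, as a cause of large
eigenvalues. The version for covers was posed in \cite{Fri03}. After
partial results, notably Puder's \cite{Pud}, it was proved for regular
base graphs by Friedman and Kohler and by Bordenave \cite{Bor}, and for
all base graphs by Bordenave and Collins \cite{BC}. The last of these
shows that the new spectrum converges in probability to the spectrum of
the universal cover, for any self-adjoint polynomial in the
permutations.

Apart from \cite{FK6}, the work closest to ours is that of Chen,
Garza-Vargas, Tropp, and van Handel \cite{CGTV}. For a general
polynomial they bound by $O(1/n)$ the probability that the norm exceeds
its limit by $\epsilon$. Their {\em staircase theorem}, which builds on
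\cite{Pud}, determines the tail of the new spectral radius up to a
constant factor when $B$ is a bouquet of whole-loops and the model is
the permutation model. Our second main theorem extends the staircase to
all base graphs, basic models, and polynomials, and supplies the
constant. To our knowledge, the sharp exponent was previously known
only for Ramanujan base graphs.

Another line of work concerns the fine structure of a typical graph.
Huang, McKenzie, and Yau \cite{HMY} proved edge universality for random
regular graphs. Huang and Xu \cite{HX} recently proved a local law and
eigenvector delocalization for random covers of simple graphs of
minimum degree at least three. The latter results are conditioned on
each ball of logarithmic radius having at most one cycle, which
excludes the events that we study.

Our approach is to take \cite{BC} as an input and to amplify it.
Suppose that an eigenvalue lies away from the limiting spectrum, and
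that all entries of its unit eigenvector are small. Then $G$ is far, in
Talagrand's convex distance, from the covers that obey the conclusion
of \cite{BC}, and this is extremely unlikely. So the eigenvector has a
large entry at some vertex. It follows that the eigenvalue can be
detected in a ball of radius $O(\log\log n)$ about this vertex, and a
deterministic argument shrinks the ball to a subgraph of bounded size.

Several steps adapt known ideas. Alon, Krivelevich, and Vu \cite{AKV}
used an eigenvector to choose the weights in Talagrand's inequality.
Brooks and Lindenstrauss \cite{BL} bounded eigenvectors by means of
polynomials of small degree in the adjacency matrix. The cutoffs in
Section~\ref{se_completions} are those of IMS localization \cite{Sim}.
Our finiteness statement for tangles is an analog of Lemma~9.2 of
\cite{Fri08}, and our lower bound plants a tangle, as in
\cite{Fri08,FT,FK5}.

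\subsection{Organization of This Article}

Section~\ref{se_basic} gives the terminology needed for
Section~\ref{se_results}, which states our results on the Alon bound.
Section~\ref{se_defs} gives the further definitions needed for the main
theorems, which are stated in Section~\ref{se_main}.

Sections~\ref{se_flat}--\ref{se_counting} contain the three ingredients
of the proof, and are independent of each other. We combine them in
Section~\ref{se_proofs}. Section~\ref{se_adjacency} deduces the results
of Section~\ref{se_results} and computes an example.

\section{Basic Terminology}\label{se_basic}

In this section we recall the setting of \cite{FK1}.

\subsection{Basic Notation and Conventions}

We write $[n]=\{1,\ldots,n\}$, $\cS_n$ for the symmetric group, and
$J^\circ$ for the interior of $J\subset\reals$. Constants in $O(\cdot)$
may depend on any fixed data, but not on $n$. We often use the fact
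that a bounded self-adjoint operator, $L$, satisfies
\begin{equation}\label{eq_dist}
\dist(\lambda,\Spec L)=\inf_{f\ne0}\|(L-\lambda)f\|/\|f\| .
\end{equation}

\subsection{Graphs and $B$-Graphs}

\begin{definition}\label{de_graph}
A {\em graph}, $S$, consists of a nonempty set $V_S$ of vertices, a set
$\Edir_S$ of directed edges, tail and head maps $t,h$, and an
involution $\iota$ of $\Edir_S$ with $t\iota=h$. The orbits of $\iota$
form the set $E_S$ of {\em edges}. A directed edge with $te=he$ is a
{\em half-loop} if $\iota e=e$, and a {\em whole-loop} otherwise. The
{\em degree} of a vertex is the number of directed edges with that
tail, and $S$ is {\em pruned} if all degrees are at least two. The
{\em order} of a finite graph is $\ord(S)=\#E_S-\#V_S$.
\end{definition}

We write $A_S$ for the adjacency operator. The Hashimoto matrix, $H_S$,
is indexed by $\Edir_S$; its $(e,e')$ entry is $1$ if $he=te'$ and
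$e'\ne\iota e$, and is $0$ otherwise. Its spectral radius is
$\mu_1(S)$. For a set $U$ of vertices, $N_R(U)$ is the subgraph formed
by all walks of length at most $R$ that start in $U$.

A graph is obtained from a subgraph by {\em attaching trees} if it is
built from it by repeatedly joining a new vertex to an existing one by
a single edge.

\begin{lemma}\label{le_order}
If $S'\subset S$ are finite connected graphs, then
$\ord(S')\le\ord(S)$, with equality iff $S$ is obtained from $S'$ by
attaching trees. In particular, the inequality is strict if $S$ is
pruned and $S'\ne S$.
\end{lemma}
\begin{proof}
Add the missing edges one at a time, keeping the graph connected. An
edge that brings a new vertex preserves the order, and any other edge
raises it by one. If all the edges are of the first kind, then the last
vertex added has degree one.
\end{proof}

By repeatedly deleting leaves, we see that a finite connected graph of
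positive order is obtained by attaching trees to a pruned graph. One of
order zero is obtained by attaching trees to a cycle, or to a single
vertex with a half-loop.

Throughout this article, $B$ is a fixed finite connected graph. (In the
models below, the covers of different components of a disconnected
graph are independent.)

\begin{definition}\label{de_B_graph}
A {\em $B$-graph} is a graph with a morphism, $\pi$, to $B$. It is
{\em \'etale} if, at each vertex $x$, $\pi$ maps the directed edges with
tail $x$ injectively to those with tail $\pi(x)$. It is a {\em cover}
if these maps are bijections. Subgraphs, morphisms, and automorphisms
of $B$-graphs are required to respect $\pi$.
\end{definition}

If $x$ is a vertex of a cover, then each walk, $w$, in $B$ that starts
at $\pi(x)$ has a unique lift starting at $x$; we denote its endpoint
by $x\cdot w$. The universal cover of $B$ is a tree, $\widehat B$, and
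we set $\rho=\|A_{\widehat B}\|$. If $B$ is $d$-regular, $d\ge3$, then
$\rho=2\sqrt{d-1}$.

\subsection{Coordinatized Covers and the Basic Models}

A map $\sigma\colon\Edir_B\to\cS_n$ with
$\sigma(\iota e)=\sigma(e)^{-1}$ defines a cover, $G$, of degree $n$.
Its vertex set is $V_B\times[n]$, and its directed edge $(e,i)$ runs
from $(te,i)$ to $(he,\sigma(e)i)$ and has opposite
$(\iota e,\sigma(e)i)$. Fix a set $\Eor_B$ containing one directed edge
from each edge of $B$.

\begin{definition}\label{de_models}
In each {\em basic model}, $\cC_n(B)$, the $\sigma(e)$ with
$e\in\Eor_B$ are independent.
\begin{enumerate}
\item In the {\em permutation model}, $B$ has no half-loops and each
$\sigma(e)$ is uniform in $\cS_n$.
\item In the two {\em permutation-involution models}, $n$ is restricted
to be even, or to be odd. For a half-loop, $\sigma(e)$ is a uniform
involution with no fixed points ($n$ even) or with exactly one ($n$
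odd). The other $\sigma(e)$ are uniform in $\cS_n$.
\item The three {\em cyclic models} are obtained from these by taking
$\sigma(e)$ to be a uniform $n$-cycle for each whole-loop $e$.
\end{enumerate}
A finite $B$-graph {\em occurs} in the model if, for all large allowed
$n$, it is isomorphic to a subgraph of some $G\in\cC_n(B)$.
\end{definition}

From now on we fix a basic model, and $G$ is drawn from $\cC_n(B)$.

\subsection{The New Spectrum, Tangle Power, and Algebraic Power}

A function on $V_G$ is {\em old} if it is constant on each fibre of
$\pi$, and {\em new} if it sums to zero on each fibre. These two spaces
are orthogonal complements, and are the same for all $G\in\cC_n(B)$.
The {\em new eigenvalues} of an operator that preserves them are its
eigenvalues on the new functions. We write $\NonAlon_B(G;\epsilon)$ for
the number of new eigenvalues, $\lambda$, of $A_G$ with
$|\lambda|>\rho+\epsilon$.

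\begin{definition}[\cite{FK1}, Section~5]\label{de_powers}
Let $B$ be $d$-regular, $d\ge3$. The {\em tangle power},
$\tau_{\rm tang}$, is the least order of a connected $S$ that occurs
and has $\mu_1(S)>\sqrt{d-1}$.

For $\sqrt{d-1}<\nu<d-1$, define $\epsilon'$ by
$\rho+\epsilon'=\nu+(d-1)/\nu$. Let ${\rm TF}(\nu,r)$ be the event that
$G$ has no connected pruned subgraph, $S$, with $\mu_1(S)\ge\nu$ and
$\ord(S)<r$. Then $\tau_{\rm alg}(\nu,r)$ is the exponent, possibly
$+\infty$, with which
\begin{equation}\label{eq_alg}
\EE\bigl[\mathbf 1_{{\rm TF}(\nu,r)}
\NonAlon_B(G;\epsilon'+\epsilon)\bigr]
\end{equation}
decays as a power of $1/n$ for small $\epsilon>0$. The {\em algebraic
power}, $\tau_{\rm alg}$, is its supremum over $\nu$ and $r$.
\end{definition}

\section{Some Results in This Article}\label{se_results}

Two consequences of the main theorems can be stated at this point.
Since $\|A_G\|=\|A_B\|$, the Alon bound can fail only if
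$\|A_B\|>\rho$.

\begin{theorem}\label{th_alon}
Let $B$ be any connected graph with $\|A_B\|>\rho$, and let $\cC_n(B)$
be any basic model. Set
$p(n,\epsilon)=\Prob[\NonAlon_B(G;\epsilon)>0]$. There are an integer
$\tau\ge1$ and constants $\epsilon_0,C'>0$ such that:
\begin{enumerate}
\item for every $\epsilon>0$ we have
$p(n,\epsilon)\le C(\epsilon)\,n^{-\tau}$;
\item for $0<\epsilon\le\epsilon_0$ and large $n$ we have
$p(n,\epsilon)\ge C'n^{-\tau}$;
\item for all $\epsilon\in(0,\epsilon_0]$ outside a set that can
accumulate only at $0$, there is a rational number $c(\epsilon)>0$ with
$$
p(n,\epsilon)=c(\epsilon)\,n^{-\tau}+O(n^{-\tau-1}).
$$
\end{enumerate}
\end{theorem}

The integer $\tau$ is the least order of a connected $B$-graph that
occurs and whose {\em completion} (Definition~\ref{de_completion}) has
adjacency norm greater than $\rho$.

\begin{theorem}\label{th_conjecture}
If $B$ is $d$-regular with $d\ge3$, then $\tau=\tau_{\rm tang}$ in
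Theorem~\ref{th_alon}. Moreover $\tau_{\rm alg}(\nu,r)\ge r-1$ for all
$\nu$ and $r$, and hence $\tau_{\rm alg}=+\infty$.
\end{theorem}

Theorem~\ref{th_conjecture} settles the conjecture of \cite{FK1}. By
Corollary~5.12 there,
$\tau_{\rm tang}\ge\lfloor(\sqrt{d-1}+1)/2\rfloor$. So for every
regular base graph, the bound $O(1/n)$ improves to a power of $1/n$
that grows at least as fast as $\sqrt d/2$.

\section{Definitions Regarding Local Operators and Tangles}
\label{se_defs}

In this section we introduce the operators to which the main theorems
apply, and the notion of a tangle that suits them.

\subsection{Local Operators}

\begin{definition}\label{de_local}
Let $W$ be a finite set of walks in $B$ that is closed under reversal,
$w\mapsto w^R$. To each $w\in W$ assign a complex $D\times D$ matrix
$a(w)$, with $a(w^R)=a(w)^*$. The associated {\em local operator} on a
cover, $X$, acts on $\ell^2(V_X;\complex^D)$ by
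$$
(L_Xf)(x)=\sum_{w\in W\text{ starting at }\pi(x)}a(w)\,f(x\cdot w).
$$
We fix an integer $\ell\ge1$ that bounds the lengths of the walks in
$W$, and a positive $M\ge\sum_w\|a(w)\|$. We set
$\Sigma=\Spec(L_{\widehat B})$.
\end{definition}

Each map $x\mapsto x\cdot w$ is a bijection between two fibres. Hence
$L_X$ is self-adjoint, $\|L_X\|\le M$, and $L_G$ preserves the old and
the new functions. The adjacency operator is the case where $D=1$, $W$
consists of the walks of length one, and $a=1$. We fix a local operator
from now on. We write $\|f\|_\infty=\max_x|f(x)|$, where $|\cdot|$ is
the Euclidean norm on $\complex^D$.

\begin{lemma}\label{le_locality}
Let two covers, $X$ and $Y$, contain a common subgraph $S$. Suppose
that every walk in $X$ of length at most $j\ell$ that starts in the
support of $f$ lies in $S$. Then for each polynomial $q$ of degree at
most $j$, the functions $q(L_X)f$ and $q(L_Y)f$ are supported in $V_S$
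and are equal.
\end{lemma}
\begin{proof}
Let $\delta_y\xi$ be the function with value $\xi$ at $y$ and zero
elsewhere. Then $L_X(\delta_y\xi)=\sum_w\delta_{y\cdot w}\,a(w^R)\xi$.
A lift in $X$ that lies in $S$ is also the lift in $Y$. Now iterate.
\end{proof}

\subsection{Completions}

\begin{definition}\label{de_completion}
Let $S$ be a connected \'etale $B$-graph. Whenever a vertex $x$ lacks a
lift of a directed edge with tail $\pi(x)$, supply one that leads to a
new vertex; treat the new vertices in the same way. The resulting
cover, $\overline S$, is the {\em completion} of $S$.
\end{definition}

The completion is obtained from $S$ by attaching trees. If an \'etale
$Y$ is obtained from $S$ by attaching trees, then
$\overline Y\simeq\overline S$. In particular, the completion of a tree
is $\widehat B$. By path lifting, a morphism from $S$ to a cover
extends uniquely to $\overline S$.

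\subsection{Tangles}

\begin{definition}\label{de_tangle}
An {\em outlier} of a finite connected \'etale $B$-graph, $S$, is a
point of $\Spec(L_{\overline S})\setminus\Sigma$. A {\em tangle} is a
finite, connected, pruned $B$-graph that occurs and has an outlier. For
$k\ge0$, let $\Sigma_k$ be the union of $\Sigma$ and the outliers of
all tangles of order at most $k$.

For $J\subset\reals\setminus\Sigma$, let $\cT_k(J)$ be the set of
isomorphism classes of tangles of order $k$ with an outlier in $J$, and
let
$$
\tau(J)=\inf\{k : \cT_k(J)\ne\emptyset\},\qquad
c_k(J)=\sum_{S\in\cT_k(J)}\frac1{\#\Aut(S)} .
$$
Finally, $p_n(J)$ is the probability that $L_G$ has a new eigenvalue
in $J$.
\end{definition}

\section{Main Theorems in This Article}\label{se_main}

The statements in this section hold for every connected $B$, every
basic model, and every local operator. We begin with a deterministic
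fact, proved in Section~\ref{se_completions}.

\begin{proposition}\label{pr_finite}
Every tangle has positive order, so $\Sigma_0=\Sigma$. For $k\ge1$ and
$\delta>0$, there are only finitely many pairs $(S,\lambda)$, up to
isomorphism, in which $S$ is a tangle of order $k$ and $\lambda$ is an
outlier of $S$ with $\dist(\lambda,\Sigma_{k-1})\ge\delta$. Each
$\Sigma_k$ is compact, and $\Sigma_k\setminus\Sigma$ is countable.
\end{proposition}

\subsection{The First Main Theorem}

\begin{theorem}\label{th_first}
For every $\delta>0$ and integer $k\ge1$ there is an $s$ such that the
following holds with probability $1-O(n^{-k})$. Each new eigenvalue of
$L_G$ lies within $\delta$ of $\Sigma$, or within $\delta$ of an
outlier of a tangle $S\subset G$ with $\ord(S)<k$ and $\#V_S\le s$.
\end{theorem}

\subsection{The Second Main Theorem}

\begin{theorem}\label{th_second}
Let $J\subset\reals$ be closed and disjoint from $\Sigma$, and let
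$\tau=\tau(J)$. If $\tau=+\infty$, then $p_n(J)=O(n^{-k})$ for every
$k$. Otherwise $\cT_\tau(J)$ is finite, and
\begin{equation}\label{eq_second}
c_\tau(J^\circ)\,n^{-\tau}-O(n^{-\tau-1})\le p_n(J^\circ)\le p_n(J)
\le c_\tau(J)\,n^{-\tau}+O(n^{-\tau-1}).
\end{equation}
If, in addition, the boundary of $J$ avoids the countable set
$\Sigma_\tau\setminus\Sigma$, then
$$
p_n(J)=c_\tau(J)\,n^{-\tau}+O(n^{-\tau-1}).
$$
In this case, given that $L_G$ has a new eigenvalue in $J$, with
probability $1-O(1/n)$ exactly one subgraph of $G$ belongs to
$\cT_\tau(J)$.
\end{theorem}

\begin{example}\label{ex_free}
Let $B$ be a bouquet of $r$ whole-loops, with the permutation model.
The local operators are then the self-adjoint polynomials, $P$, with
matrix coefficients, in $r$ independent uniform permutation matrices
and their inverses. Finite connected pruned \'etale $B$-graphs
correspond to conjugacy classes of nontrivial finitely generated
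subgroups, $K$, of the free group $F_r$ \cite{Sta}. The completion is
the Schreier graph of $K$, the order is ${\rm rank}(K)-1$, and the
automorphism group is $N(K)/K$, where $N(K)$ is the normalizer. So
$\tau(J)+1$ is the least rank of a $K$ for which the spectrum of $P$ on
$\ell^2(F_r/K)$ meets $J$. The constant is the sum of $1/[N(K):K]$ over
the conjugacy classes of such $K$ of least rank.
\end{example}

We remark that \eqref{eq_second} does not decide the contribution of a
tangle whose only outliers in $J$ lie on the boundary of $J$. Also, $J$
is fixed; we make no claim about sets that approach $\Sigma$ as
$n\to\infty$.

\section{Outlying Eigenvectors Have Large Entries}\label{se_flat}

In this section we show that, with overwhelming probability, each new
eigenvalue away from $\Sigma$ can be detected in a small ball.

\subsection{Two Known Theorems}

\begin{theorem}[Bordenave--Collins]\label{th_BC}
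In the permutation model and the permutation-involution model of even
degree, for each $\epsilon>0$, the probability that all new eigenvalues
of $L_G$ lie within $\epsilon$ of $\Sigma$ tends to $1$.
\end{theorem}

Let us explain how this is contained in \cite{BC}. Let $\Gamma$ be the
free product of one copy of $\mathbb Z/2\mathbb Z$ for each half-loop
of $B$ and one copy of $\mathbb Z$ for each other edge. Theorem~3 of
\cite{BC} states that the norm of any polynomial in the permutation
matrices, restricted to vectors of sum zero, converges in probability
to its norm in the regular representation of $\Gamma$. As is standard,
this rules out outlying eigenvalues for self-adjoint polynomials with
matrix coefficients. Indeed, along a subsequence on which the
convergence is almost sure, we get a unital $*$-homomorphism from
$C^*_r(\Gamma)$ to the bounded sequences of matrices modulo null
sequences. Its tensor product with a matrix algebra can only shrink
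spectra. Now $L_G$ is such a polynomial, with coefficients acting on
$\complex^{V_B}\otimes\complex^D$. Its limit is $L_X$ for a cover $X$
on $V_B\times\Gamma$, and $X$ is a disjoint union of copies of
$\widehat B$. For the adjacency matrix one can quote Theorem~2 of
\cite{BC} directly.

Next, give $\Omega=(\cS_n)^{\Eor_B}$ the uniform measure. For
$\omega,\omega'\in\Omega$, let
$$
\Delta(\omega,\omega')=\{(e,i) : \omega_e(i)\ne\omega'_e(i)\}.
$$
For nonempty $\cG\subset\Omega$, let $d(\omega,\cG)$ be the Euclidean
distance from the origin to the convex hull of the indicator vectors of
the sets $\Delta(\omega,\omega')$ with $\omega'\in\cG$.

\begin{theorem}[Talagrand, McDiarmid]\label{th_Tal}
We have $\EE\exp\bigl(d(\omega,\cG)^2/16\bigr)\le1/\Prob[\cG]$.
\end{theorem}

This is proved in \cite{Tal} for one permutation and in \cite{McD} for
several. It is also the case $\ell=2$, $\alpha=1/2$ of Corollary~1.1 of
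\cite{Sam}.

\subsection{Good Covers}

The following weak form of Theorem~\ref{th_BC} is also valid in odd
degree.

\begin{lemma}\label{le_good}
There is a constant $C_0$ with the following property. In each
non-cyclic basic model and for each $\epsilon>0$, with probability
tending to $1$ we have
\begin{equation}\label{eq_good}
\|(L_G-\lambda)f\|\ge(\epsilon/2)\|f\|-C_0\|f\|_\infty
\end{equation}
for all new $f$ and all real $\lambda$ with
$\dist(\lambda,\Sigma)\ge\epsilon$.
\end{lemma}
\begin{proof}
In the models of Theorem~\ref{th_BC} this holds even with $C_0=0$. For
odd $n$, draw $G'$ from the model of even degree $n+1$, and delete
$n+1$ from its cycle in each permutation. This turns a uniform
permutation into a uniform permutation, and a uniform perfect matching
into a uniform involution with one fixed point. So it produces a $G$
with the correct law.

Extend a new $f$ on $G$ by zero to a new $f'$ on $G'$. The functions
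$(L_G-\lambda)f$, extended by zero, and $(L_{G'}-\lambda)f'$ agree at
$x$ unless the lift in $G'$ of some $w\in W$ from $x$ meets
$V_B\times\{n+1\}$. There are at most $(\ell+1)\#W$ such $x$, and at
each of them the difference is at most $2M\|f\|_\infty$. So
\eqref{eq_good} follows from Theorem~\ref{th_BC} for $G'$, with
$C_0=2M((\ell+1)\#W)^{1/2}$.
\end{proof}

\subsection{The Concentration Argument}

\begin{theorem}\label{th_flat}
For each $\epsilon>0$ there are $C,c>0$ such that the following holds
for all large $n$ and all $\eta>0$. The probability that $L_G$ has a
new eigenfunction, $f$, with eigenvalue $\lambda$, such that
$$
\|f\|=1,\qquad\|f\|_\infty\le\eta,\qquad
\dist(\lambda,\Sigma)\ge\epsilon,
$$
is at most $Cn^{\#E_B}\exp(-c/\eta^2)$.
\end{theorem}
\begin{proof}
A uniform permutation is an $n$-cycle with probability $1/n$. So each
cyclic model is a non-cyclic model conditioned on an event of
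probability at least $n^{-\#E_B}$. It therefore suffices to prove the
bound $C\exp(-c/\eta^2)$ in the non-cyclic models. By enlarging $C$, we
may assume that $C_0\eta\le\epsilon/4$.

Fix an involution $\kappa\in\cS_n$ with at most one fixed point. For
$\omega\in\Omega$, set $\sigma(e)=\omega_e\kappa\omega_e^{-1}$ if
$e\in\Eor_B$ is a half-loop, and $\sigma(e)=\omega_e$ otherwise. The
resulting cover has the law of $G$; write $L_\omega$ for its operator.
Let $\cG$ be the set of $\omega$ that satisfy the conclusion of
Lemma~\ref{le_good}. For large $n$ we have $\Prob[\cG]\ge1/2$.

Suppose that $L_\omega$ has an eigenpair $f,\lambda$ as in the theorem.
For every $\omega'\in\cG$, \eqref{eq_good} gives
\begin{equation}\label{eq_far}
\|(L_\omega-L_{\omega'})f\|=\|(L_{\omega'}-\lambda)f\|\ge\epsilon/4 .
\end{equation}
We will bound the left side by a weighted size of
$\Delta=\Delta(\omega,\omega')$, with weights that do not depend on
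$\omega'$.

Let $w\in W$ run from $u$ to $v$. In the cover given by $\omega$ we
have $(u,i)\cdot w=(v,\theta_m\cdots\theta_1i)$, where $m\le3\ell$ and
each $\theta_j$ is $\kappa$ or some $\omega_e^{\pm1}$. The pattern
depends only on $w$. Let $\theta'_j$ be the corresponding factors for
$\omega'$. Put $g=f(v,\cdot)$ and
$g_j=g\circ\theta_m\cdots\theta_{j+1}$. Then
\begin{equation}\label{eq_telescope}
g\circ\theta_m\cdots\theta_1-g\circ\theta'_m\cdots\theta'_1
=\sum_{j=1}^m(g_j\circ\theta_j-g_j\circ\theta'_j)
\circ\theta'_{j-1}\cdots\theta'_1 .
\end{equation}
The terms with $\theta_j=\kappa$ vanish. For the others, let
$\Delta_e=\{i:(e,i)\in\Delta\}$. The permutations $\omega_e$ and
$\omega'_e$ agree off $\Delta_e$, so
$\omega_e(\Delta_e)=\omega'_e(\Delta_e)$. Their inverses agree off this
last set, and both map it onto $\Delta_e$. Using
$|y-y'|^2\le2|y|^2+2|y'|^2$, we get
$$
\|g_j\circ\theta_j-g_j\circ\theta'_j\|^2
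\le4\sum_{i\in\Delta_e}\alpha_{w,j}(e,i),\qquad
\alpha_{w,j}(e,i)=
\begin{cases}
|g_j(\omega_ei)|^2&\text{if }\theta_j=\omega_e,\\
|g_j(i)|^2&\text{if }\theta_j=\omega_e^{-1}.
\end{cases}
$$
Extend $\alpha_{w,j}$ by zero to $\Eor_B\times[n]$. Its entries are at
most $\eta^2$ and have sum at most $1$, so
$\|\alpha_{w,j}\|_2\le\eta$. Hence $\alpha=\sum_{w,j}\alpha_{w,j}$
satisfies $\|\alpha\|_2\le N\eta$, where $N=3\ell\,\#W$. Note that
$\alpha$ depends only on $\omega$ and $f$.

Write $\alpha(\Delta)$ for the sum of $\alpha$ over $\Delta$.
Multiplying \eqref{eq_telescope} by $a(w)$ and summing over $w$ gives
$$
\|(L_\omega-L_{\omega'})f\|\le6\ell M\,\alpha(\Delta)^{1/2}.
$$
By \eqref{eq_far}, $\alpha(\Delta(\omega,\omega'))\ge\beta$ for all
$\omega'\in\cG$, where $\beta=(\epsilon/(24\ell M))^2$. So every point
of the convex hull that defines $d(\omega,\cG)$ has inner product at
least $\beta$ with $\alpha$, and $d(\omega,\cG)\ge\beta/(N\eta)$. By
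Theorem~\ref{th_Tal} and Markov's inequality, this has probability at
most $2\exp(-\beta^2/(16N^2\eta^2))$.
\end{proof}

\subsection{Detecting an Eigenvalue in a Ball}

\begin{theorem}\label{th_ball}
For each $\epsilon>0$ there are $C,c>0$ such that for all large $n$ and
all integers $R\ge1$, the following holds with probability at least
$1-Cn^{\#E_B}\exp(-ce^{cR})$. Each new eigenvalue of $L_G$ lies within
$\epsilon$ of $\Sigma$, or within $\epsilon$ of
$\Spec(L_{\overline{N_R(x)}})$ for some $x\in V_G$.
\end{theorem}
\begin{proof}
We may assume that $\epsilon\le M$. Suppose that a new eigenvalue,
$\lambda$, violates the conclusion, and let $f$ be a new unit
eigenfunction for it. Set
$$
m=\lfloor R/(2\ell)\rfloor,\qquad
q(t)=\Bigl(1-\frac{(t-\lambda)^2}{4M^2}\Bigr)^m,\qquad
\eta=\Bigl(1-\frac{\epsilon^2}{4M^2}\Bigr)^m .
$$
Then $q(\lambda)=1$, and $|q(t)|\le\eta$ for $t\in[-M,M]$ with
$|t-\lambda|\ge\epsilon$. For any $x\in V_G$ and unit
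$\xi\in\complex^D$, Lemma~\ref{le_locality} gives
$$
|\langle f(x),\xi\rangle|
=|\langle f,q(L_G)\delta_x\xi\rangle|
\le\|q(L_G)\delta_x\xi\|
=\|q(L_{\overline{N_R(x)}})\delta_x\xi\|\le\eta .
$$
Hence $\|f\|_\infty\le\eta$, and Theorem~\ref{th_flat} applies.
\end{proof}

\section{The Spectrum of a Completion}\label{se_completions}

This section is deterministic. We show that an outlier of a graph of
bounded order is always close to the spectrum produced by a subgraph of
bounded size.

\subsection{Reduction to Bounded Subgraphs}

Let $S$ be a finite connected \'etale $B$-graph with $\ord(S)\ge0$, and
let $X=\overline S$. Choose $\ord(S)+1$ edges whose deletion leaves a
spanning tree of $S$, and let $U$ be the set of their endpoints.
Deleting these edges from $X$ leaves an \'etale tree, which embeds in
$\widehat B$. By Lemma~\ref{le_locality} and \eqref{eq_dist}, if $f$
vanishes at all vertices within distance $\ell$ of $U$, then
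\begin{equation}\label{eq_off_U}
\|(L_X-\lambda)f\|\ge\dist(\lambda,\Sigma)\,\|f\| .
\end{equation}

\begin{lemma}\label{le_bounded}
For each $k\ge0$ and $\delta>0$ there is an $s=s(k,\delta)$ with the
following property. If $S$ is a finite connected \'etale $B$-graph of
order at most $k$, then each $\lambda\in\Spec(L_{\overline S})$ lies at
distance less than $\delta$ from $\Sigma$, or from
$\Spec(L_{\overline{S'}})$ for some connected $S'\subset S$ with
$\#V_{S'}\le s$.
\end{lemma}
\begin{proof}
If $S$ is a tree, then $\lambda\in\Sigma$. Otherwise take $X$ and $U$
as above, so that $\#U\le2k+2$. Fix an integer $m\ge8M\ell/\delta$. Let
$\phi(x)$ be $0$ when $\dist(x,U)\le\ell$, be $\pi/2$ when
$\dist(x,U)\ge\ell+m$, and be linear in this distance in between. Set
$\chi_0=\cos\phi$ and $\chi_1=\sin\phi$. Each $\chi_i$ changes by at
most $2/m$ along an edge, and
$$
([L_X,\chi_i]f)(x)
=\sum_w\bigl(\chi_i(x\cdot w)-\chi_i(x)\bigr)\,a(w)f(x\cdot w).
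$$
Hence $\|[L_X,\chi_i]\|\le2M\ell/m\le\delta/4$.

Choose a unit $f$ with $\|(L_X-\lambda)f\|\le\delta/4$. Since
$\chi_0^2+\chi_1^2=1$, for some $i$ the function $g=\chi_if$ has norm
at least $1/\sqrt2$. It satisfies
\begin{equation}\label{eq_cutoff}
\|(L_X-\lambda)g\|\le\delta/2<\delta\|g\| .
\end{equation}
If $i=1$, then \eqref{eq_off_U} gives $\dist(\lambda,\Sigma)<\delta$.

If $i=0$, then every walk of length at most $\ell$ from the support of
$g$ lies in $Y=N_{m+2\ell}(U)$. This subgraph of $X$ has at most
$$
s=(2k+2)(1+\#\Edir_B)^{m+2\ell}
$$
vertices. Write $g=\sum g_j$ according to the components, $Y_j$, of
$Y$. The function $(L_X-\lambda)g_j$ is supported in $Y_j$, so by
\eqref{eq_cutoff} some $j$ has
$\|(L_X-\lambda)g_j\|<\delta\|g_j\|$. By Lemma~\ref{le_locality},
$\lambda$ lies at distance less than $\delta$ from
$\Spec(L_{\overline{Y_j}})$.

Finally, $Y_j$ meets $S$, and $X$ is obtained from $S$ by attaching
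trees. So $S'=Y_j\cap S$ is connected, and $Y_j$ is obtained from $S'$
by attaching trees. Hence $\overline{S'}\simeq\overline{Y_j}$.
\end{proof}

\subsection{Finiteness of Tangles}

\begin{lemma}\label{le_outliers}
Let $S$ be a finite connected \'etale $B$-graph.
\begin{enumerate}
\item For each $\delta>0$, $S$ has only finitely many outliers at
distance at least $\delta$ from $\Sigma$.
\item If $\ord(S)\le0$, then $S$ has no outliers.
\end{enumerate}
\end{lemma}
\begin{proof}
Trees have no outliers, so we assume that $\ord(S)\ge0$.

For (1), it suffices to show that the essential spectrum of $L_X$,
$X=\overline S$, lies in $\Sigma$. If $\lambda$ is in the essential
spectrum, then there are orthonormal $f_j$ with
$\|(L_X-\lambda)f_j\|\to0$. The $f_j$ tend to zero pointwise. So
setting them to zero at the finitely many vertices within distance
$\ell$ of $U$ changes them by $o(1)$ in norm. Then \eqref{eq_off_U}
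gives $\lambda\in\Sigma$.

For (2), we may assume that $S$ is a cycle, or a single vertex with a
half-loop. A covering map $S_1\to S$ of finite degree extends to one of
the same degree from $\overline{S_1}$ to $\overline S$. Pulling back
functions shows that
$\Spec(L_{\overline S})\subset\Spec(L_{\overline{S_1}})$. A vertex with
a half-loop is doubly covered by a single edge, which is a tree, so
this case is done. If $S$ is a cycle, let $S_1$ be a cycle that covers
$S$ and has more than $s(0,\delta)$ vertices. The subgraphs of $S_1$
provided by Lemma~\ref{le_bounded} are paths. So
$\Spec(L_{\overline S})$ lies within $\delta$ of $\Sigma$, for every
$\delta>0$.
\end{proof}

It follows that if a connected $S$ occurs and has an outlier, then $S$
has positive order. Deleting its leaves then gives a tangle with the
same order and the same completion.

\begin{proof}[Proof of Proposition~\ref{pr_finite}]
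The first claim is Lemma~\ref{le_outliers}(2). Let $S$ be a tangle of
order $k$ with more than $s(k,\delta)$ vertices. Any subgraph $S'$
provided by Lemma~\ref{le_bounded} is proper, so it has order less than
$k$ by Lemma~\ref{le_order}. Since $S'$ occurs, we have
$\Spec(L_{\overline{S'}})\subset\Sigma_{k-1}$. Thus every outlier of
$S$ lies at distance less than $\delta$ from $\Sigma_{k-1}$.

There are finitely many \'etale $B$-graphs with at most $s(k,\delta)$
vertices, and Lemma~\ref{le_outliers}(1) applies to each. This proves
the second claim. In particular, only finitely many points of
$\Sigma_k\subset[-M,M]$ lie at distance at least $\delta$ from
$\Sigma_{k-1}$. The last claim follows by induction on $k$.
\end{proof}

\section{Counting Subgraphs}\label{se_counting}

The estimates in this section are standard; compare \cite{Fri08,FK1}.
We include proofs so as to cover all the basic models at once.

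\begin{lemma}\label{le_count}
Let $S$ be a finite $B$-graph, and let $n$ be large and such that
$s=\#V_S+\#E_S\le\sqrt n$. If $S$ does not occur, then no
$G\in\cC_n(B)$ contains a copy of $S$. If $S$ occurs, then the expected
number of subgraphs of $G$ isomorphic to $S$ is
$$
\frac{n^{-\ord(S)}}{\#\Aut(S)}\bigl(1+O(s^2/n)\bigr),
$$
uniformly in $S$.
\end{lemma}
\begin{proof}
For $G$ to contain a copy of $S$, the following are necessary:
\begin{enumerate}
\item $S$ is \'etale;
\item over each half-loop of $B$, $S$ has no half-loops if $n$ is even,
and at most one if $n$ is odd;
\item in a cyclic model, the edges over any one whole-loop contain no
cycle.
\end{enumerate}
Within a given model, these conditions do not involve $n$. Assume that
they hold, and fix an injection $V_S\to V_G$ over $V_B$. If $m$ edges
of $S$ lie over $e\in\Eor_B$, then $\sigma(e)$ realizes all of them
with probability
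$$
\prod_{j=0}^{m-1}\frac1{n-j},\qquad
\prod_{j=0}^{m-1}\frac1{n-1-j},\qquad
\prod_{j=0}^{m-1}\frac1{n-1-2j},\qquad\text{or}\qquad
\prod_{j=0}^{m-1}\frac1{n-2j}.
$$
These are, respectively, the cases of a permutation, an $n$-cycle, an
involution with $n$ even, and an involution with $n$ odd. (In the last
case, regard the fixed point as matched to $n+1$.) In particular, the
three conditions characterize the graphs that occur.

The number of injections is a product of $\#V_S$ factors, and the
probability above has $\#E_S$ factors in its denominator in all. Every
factor lies in $[n-2s,n]$. So the expected number of injective
morphisms $S\to G$ is $n^{-\ord(S)}(1+O(s^2/n))$. Each copy of $S$ is
the image of $\#\Aut(S)$ of them.
\end{proof}

Consequently, for fixed $k$ and $s$,
\begin{equation}\label{eq_small}
\Prob[\,G\text{ has a subgraph }S\text{ with }
\#V_S\le s\text{ and }\ord(S)\ge k\,]=O(n^{-k}).
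\end{equation}

\begin{lemma}\label{le_balls}
Fix $k\ge0$, and let $R=O(\log\log n)$. With probability $1-O(n^{-k})$,
we have $\ord(N_R(x))\le k$ for all $x\in V_G$.
\end{lemma}
\begin{proof}
Suppose that $\ord(N_R(x))>k$. Take a breadth-first spanning tree of
$N_R(x)$ rooted at $x$, and $k+2$ edges outside this tree. These edges
and the tree paths from $x$ to their endpoints form a subgraph of order
$k+1$ and size $O(R+1)$. Being \'etale, it is determined up to
isomorphism by the images in $B$ of these edges and paths. So there are
$e^{O(R+1)}=(\log n)^{O(1)}$ possibilities. By Lemma~\ref{le_count},
one of them appears in $G$ with probability at most
$(\log n)^{O(1)}n^{-k-1}$.
\end{proof}

\section{Proofs of the Main Theorems}\label{se_proofs}

\subsection{Proof of the First Main Theorem}

Apply Theorem~\ref{th_ball} with $\epsilon=\delta/2$ and
$R=\lceil(2/c)\log\log n\rceil$. Its conclusion fails with probability
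at most $Cn^{\#E_B}\exp(-c(\log n)^2)=O(n^{-k})$. Let
$s=s(k,\delta/2)$ be as in Lemma~\ref{le_bounded}. By
Lemma~\ref{le_balls} and \eqref{eq_small}, after discarding a further
event of probability $O(n^{-k})$, every $N_R(x)$ has order at most $k$,
and every subgraph of $G$ with at most $s$ vertices has order less than
$k$.

Let $\lambda$ be a new eigenvalue with $\dist(\lambda,\Sigma)>\delta$.
It lies within $\delta/2$ of $\Spec(L_{\overline{N_R(x)}})$ for some
$x$. By Lemma~\ref{le_bounded}, it therefore lies within $\delta$ of a
point $\lambda'\in\Spec(L_{\overline{S'}})$, where $S'\subset G$ is
connected and has at most $s$ vertices. Then $\ord(S')<k$ and
$\lambda'\notin\Sigma$. By Lemma~\ref{le_count}, $S'$ occurs. Deleting
its leaves gives the required tangle. \qed

\subsection{The Upper Bound in the Second Main Theorem}

Let $J^\delta$ be the closed $\delta$-neighbourhood of $J$. If
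$1\le k\le\tau$, then the closed set $J$ misses the compact set
$\Sigma_{k-1}$, and hence so does $J^\delta$ for small $\delta$. When
$\tau=+\infty$, Theorem~\ref{th_first} now gives $p_n(J)=O(n^{-k})$ for
every $k$.

Let $\tau$ be finite. For small $\delta$, the set $J^\delta$ is at
positive distance from $\Sigma_{\tau-1}$, so $\cT_\tau(J^\delta)$ is
finite by Proposition~\ref{pr_finite}. For each member of this set that
is not in $\cT_\tau(J)$, the spectrum of the completion is compact and
misses $J$. So after decreasing $\delta$ we have
$\cT_\tau(J^\delta)=\cT_\tau(J)$.

Let $Z$ be the number of subgraphs of $G$ that belong to
$\cT_\tau(J)$. Theorem~\ref{th_first}, with $k=\tau+1$, shows that
\begin{equation}\label{eq_needs_tangle}
\Prob[\,L_G\text{ has a new eigenvalue in }J,\text{ and }Z=0\,]
=O(n^{-\tau-1}).
\end{equation}
By Lemma~\ref{le_count}, $\EE Z=c_\tau(J)n^{-\tau}+O(n^{-\tau-1})$.
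This gives the upper bound in \eqref{eq_second}.

\subsection{The Lower Bound in the Second Main Theorem}

We first claim that
\begin{equation}\label{eq_pairs}
\EE[Z(Z-1)]=O(n^{-\tau-1}).
\end{equation}
Consider the union of two distinct subgraphs counted by $Z$. If they
are disjoint, the union has order $2\tau\ge\tau+1$. If they meet, the
union is connected and pruned and properly contains one of them, so it
has order at least $\tau+1$ by Lemma~\ref{le_order}. There are finitely
many possible unions, and each arises from a bounded number of pairs.
So \eqref{eq_pairs} follows from Lemma~\ref{le_count}.

Let $Z^\circ\le Z$ count the subgraphs that belong to
$\cT_\tau(J^\circ)$. Then
\begin{equation}\label{eq_present}
\Prob[Z^\circ\ge1]\ge\EE Z^\circ-\tfrac12\EE[Z(Z-1)]
=c_\tau(J^\circ)\,n^{-\tau}-O(n^{-\tau-1}).
\end{equation}
It remains to show that such a subgraph produces a new eigenvalue in
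$J^\circ$.

Let $S\in\cT_\tau(J^\circ)$. Choose an outlier $\lambda$ of $S$ and a
$\delta>0$ with $[\lambda-2\delta,\lambda+2\delta]\subset J^\circ$.
Choose a finitely supported unit $f$ on $\overline S$ with
$\|(L_{\overline S}-\lambda)f\|\le\delta$. Let $S^+$ be a finite
connected subgraph of $\overline S$ that contains $S$ and all walks of
length at most $\ell$ from the support of $f$. By \eqref{eq_small},
outside an event of probability $O(n^{-\tau-1})$, every subgraph of $G$
with at most $\#V_{S^+}$ vertices has order at most $\tau$. We discard
this event, for each of the finitely many $S$.

Suppose that $S\subset G$. The inclusion extends to a morphism
$S^+\to G$, whose image, $Y$, is connected, contains $S$, and has order
at most $\tau$. By Lemma~\ref{le_order}, $Y$ is obtained from $S$ by
attaching trees, so it embeds in $\overline S$ by a map that fixes $S$.
By uniqueness of lifts, the composite $S^+\to Y\to\overline S$ is the
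inclusion. Hence $S^+\to G$ is injective.

We may therefore view $f$ as a function on $G$, and
$\|(L_G-\lambda)f\|\le\delta$ by Lemma~\ref{le_locality}. By
Cauchy--Schwarz, the old component of $f$ has norm at most
$(\#V_{S^+}/n)^{1/2}$. So for large $n$ its new component,
$f^{\rm new}$, has norm at least $1/2$. As $L_G$ preserves the old and
the new functions,
$$
\|(L_G-\lambda)f^{\rm new}\|\le\delta\le2\delta\|f^{\rm new}\| .
$$
Hence $L_G$ has a new eigenvalue within $2\delta$ of $\lambda$, and so
in $J^\circ$. With \eqref{eq_present}, this proves the lower bound in
\eqref{eq_second}.

If the boundary of $J$ avoids $\Sigma_\tau$, then
$\cT_\tau(J^\circ)=\cT_\tau(J)$, and the two bounds agree. The last
assertion of Theorem~\ref{th_second} then follows from
\eqref{eq_needs_tangle} and \eqref{eq_pairs}. \qed

\section{Adjacency Matrices and the Tangle Power}\label{se_adjacency}

In this section the local operator is the adjacency operator. For
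$x>\rho$ we write $J_x=\{t\in\reals:|t|\ge x\}$.

\subsection{Proof of Theorem~\ref{th_alon}}

We first check that $\tau(J_x)$ is finite for $\rho<x<\|A_B\|$. Take
any $G\in\cC_n(B)$, and delete one edge over each whole-loop of $B$.
The resulting graph, $G^-$, satisfies the three conditions in the proof
of Lemma~\ref{le_count}, so it occurs. Testing against the pullback of
the Perron eigenvector of $B$ gives $\|A_{G^-}\|\ge\|A_B\|-O(1/n)$. For
large $n$, some component, $S$, of $G^-$ therefore has
$\|A_{\overline S}\|\ge\|A_S\|>x$. Deleting its leaves gives a tangle
with an outlier in $J_x$.

Let $\tau$ be the least order of a tangle, $S_0$, with
$\|A_{\overline{S_0}}\|>\rho$, and choose $\epsilon_0>0$ with
$\rho+\epsilon_0<\|A_{\overline{S_0}}\|$. We have
$p(n,\epsilon)=p_n(J_{\rho+\epsilon}^\circ)$, and
$\tau(J_{\rho+\epsilon})\ge\tau$ for all $\epsilon>0$. So
Theorem~\ref{th_second} gives (1). For $\epsilon\le\epsilon_0$ we have
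$S_0\in\cT_\tau(J^\circ_{\rho+\epsilon})$, which gives (2) with
$C'=1/(2\,\#\Aut(S_0))$.

Finally, $\Sigma_{\tau-1}\subset[-\rho,\rho]$. By
Proposition~\ref{pr_finite}, $\Sigma_\tau$ has only finitely many
points in each $J_x$. So the set of $\epsilon$ for which $\Sigma_\tau$
meets the boundary of $J_{\rho+\epsilon}$ can accumulate only at $0$.
This gives (3), with $c(\epsilon)=c_\tau(J_{\rho+\epsilon})$. \qed

\subsection{Proof of Theorem~\ref{th_conjecture}}

The link with $\mu_1$ is Grigorchuk's cogrowth formula \cite{Gri}; see
also the ``Curious Theorem'' in Section~3.8 of \cite{Fri08}. We give a
proof that allows half-loops.

\begin{lemma}\label{le_cogrowth}
Let $B$ be $d$-regular with $q=d-1\ge2$, and let $S$ be a finite
connected \'etale $B$-graph. Then $\|A_{\overline S}\|>2\sqrt q$ iff
$\mu_1(S)>\sqrt q$, and in this case
$\|A_{\overline S}\|=\mu_1(S)+q/\mu_1(S)$.
\end{lemma}
\begin{proof}
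Let $A=A_{\overline S}$, and let $K_j$ be the operator that counts
non-backtracking walks of length $j$ in $\overline S$. Then $K_0=I$,
$K_1=A$, $K_1A=K_2+dI$, and $K_jA=K_{j+1}+qK_{j-1}$ for $j\ge2$. Let
$m_y$ be the spectral measure of $A$ at a vertex $y$. For small $u$ the
recurrence gives
\begin{equation}\label{eq_stieltjes}
\sum_{j\ge0}(K_j)_{yy}\,u^j
=\frac{1-u^2}{u}\int\frac{dm_y(t)}{z(u)-t},\qquad z(u)=\frac1u+qu .
\end{equation}
Since $\overline S$ is connected and $A$ has nonnegative entries,
$\lim_j(A^{2j})_{yy}^{1/(2j)}=\|A\|$ for every $y$. So the support of
$m_y$ contains $\|A\|$ or $-\|A\|$.

The function $z$ maps $0<|u|<q^{-1/2}$ conformally onto the complement
of $[-2\sqrt q,2\sqrt q]$. If $\|A\|\le2\sqrt q$, then the series
\eqref{eq_stieltjes} therefore has radius of convergence at least
$q^{-1/2}$. Otherwise write $\|A\|=\mu+q/\mu$ with $\mu>\sqrt q$. The
right side of \eqref{eq_stieltjes} is then analytic for $|u|<1/\mu$. It
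is singular at $1/\mu$ or $-1/\mu$, because a Stieltjes transform is
singular at each point of the support of its measure. So the radius of
convergence is exactly $1/\mu$.

A closed non-backtracking walk at $y\in V_S$ cannot enter an attached
tree. Hence $\sum_{y\in V_S}(K_j)_{yy}$ lies between $\Trace(H_S^j)$
and the sum of the entries of $H_S^{j-1}$. The upper limit of its
$j$-th root is therefore $\mu_1(S)$, and the lemma follows.
\end{proof}

By Lemma~\ref{le_cogrowth}, a connected $S$ that occurs has
$\mu_1(S)>\sqrt{d-1}$ iff $\|A_{\overline S}\|>\rho$. Hence
$\tau=\tau_{\rm tang}$.

Next fix $\nu,r$ as in Definition~\ref{de_powers}, and fix
$\epsilon>0$. Apply Theorem~\ref{th_first} with $k=r$ and
$\delta=\epsilon$. Outside an event of probability $O(n^{-r})$, if
$\NonAlon_B(G;\epsilon'+\epsilon)>0$, then $G$ contains a tangle, $S$,
with $\ord(S)<r$ and $\|A_{\overline S}\|>\nu+(d-1)/\nu$. By
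Lemma~\ref{le_cogrowth} we have $\mu_1(S)>\nu$, so ${\rm TF}(\nu,r)$
fails. Since $G$ has $O(n)$ eigenvalues, \eqref{eq_alg} is
$O(n^{1-r})$. Thus $\tau_{\rm alg}(\nu,r)\ge r-1$. \qed

\subsection{An Example of the Leading Constant}

\begin{example}
Let $B$ be a bouquet of $d/2$ whole-loops, $d\ge4$, with the
permutation model. Let $m$ be an integer with
$\sqrt{d-1}<2m+1\le d-1$, and set
$$
x_m=2m+1+\frac{d-1}{2m+1}.
$$
A tangle of order $k$ has no half-loops, so $\sum_v(\deg v-2)=2k$, and
the row sums of $H_S$ are at most $2k+1$. Since $H_S$ is irreducible,
$\mu_1(S)\le2k+1$, with equality only for a bouquet of $k+1$
whole-loops. By Lemma~\ref{le_cogrowth} and the finiteness in
Theorem~\ref{th_second}, for all $x<x_m$ sufficiently close to $x_m$ we
have $\tau(J_x)=m$, and $\cT_m(J_x)$ consists of the sub-bouquets of
$B$ with $m+1$ loops. These have no nontrivial automorphisms as
$B$-graphs. Hence
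$$
\Prob[\,A_G\text{ has a new eigenvalue }\lambda\text{ with }
|\lambda|>x\,]=\binom{d/2}{m+1}n^{-m}+O(n^{-m-1}).
$$
The staircase theorem of \cite{CGTV} gives the order $n^{-m}$ here.
\end{example}

\appendix
\section{Definition Summary and Notes}

Definitions~\ref{de_graph}, \ref{de_B_graph}, \ref{de_models}, and
\ref{de_powers} (graphs and order, $B$-graphs, basic models and
occurrence, tangle and algebraic power) follow \cite{FK1}. A half-loop
adds one to the order and one to the degree of its vertex.

Definitions~\ref{de_local} and~\ref{de_completion} introduce local
operators, the set $\Sigma$, and completions. Note that
$\overline B=B$, whereas $\widehat B$ is the universal cover.

Definition~\ref{de_tangle} introduces outliers, tangles, $\Sigma_k$,
$\cT_k(J)$, $\tau(J)$, $c_k(J)$, and $p_n(J)$. Our tangles depend on
the operator, while those of \cite{FK1} are defined by $\mu_1$.
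Lemma~\ref{le_cogrowth} reconciles the two notions for the adjacency
operator of a regular graph. For irregular $B$ we do not assert that
the exponent in Theorem~\ref{th_alon} can be read off from $\mu_1$.

\end{document}
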